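# Tail Approximations for Exponential Integrals of Gaussian Random Fields with Arbitrary Mean and Variance Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximate the tail of $\int_T e^{\sigma(t)f(t)}\nu(dt)$, with vanishing relative error, by a deterministic integral of bounded dimension. The finite measure $\nu$ is arbitrary, the scale $\sigma$ needs no regularity, and the approximation is uniform in both. The Gaussian field $f$ is only required to have a doubling canonical metric, and this condition cannot be replaced by Hölder continuity. For smooth homogeneous fields we obtain closed forms, which cover discontinuous means and means that are maximal on the boundary.

## 1. Introduction

Integrals of lognormal random fields arise as total intensities of Cox processes, as aggregated concentrations of pollutants, and as values of large portfolios. Let $f$ be a centered Gaussian field with unit variance on $T\subset R^d$, let $\sigma$ be a positive function, and let $\nu$ be a finite measure. We study $P(I(T)>b)$ as $b\to\infty$, where

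$$I(T)=\int_T e^{\sigma(t)f(t)}\,\nu(dt). \tag{1}$$

A mean function $\mu$ corresponds to $\nu(dt)=e^{\mu(t)}dt$.

Liu [10] found the exact asymptotics for a three times differentiable homogeneous field with constant $\mu$ and $\sigma$. The closest work to ours is that of Liu and Xu [11]. Their main theorem allows a mean $\mu\in C^3$ that does not attain its maximum on the boundary. It also requires a piecewise smooth boundary and a covariance that is monotone along rays. In [12] the same authors treat twice differentiable fields whose mean is constant or has a unique interior maximum, and they raise the nondifferentiable case as a problem. For Hölder continuous fields, [13] gives efficient simulation algorithms. Brownian motion [16] and sums of a fixed number of lognormal variables [2] are handled by special methods. Recent results for general fields concern small-time large deviations [7] and the logarithm of the lower tail [8].

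This paper removes all conditions on the mean function and on the shape of the domain. It also dispenses with homogeneity, differentiability, monotonicity of the covariance, and constant variance. Theorem 1 is the general result. For a nondifferentiable field its integrand is given by a deterministic minimization, which we do not solve in closed form. For a homogeneous field with $C^2$ covariance the formula becomes an integral over $R^d$ (Theorem 2), and with $C^4$ covariance it becomes explicit (Theorem 3). The theorem of [11] follows as a special case, with a correction to its constant when $d\ge2$.

For a general $\nu$, the most likely configurations of the field can be numerous and degenerate, and they need not have a scaling limit. We therefore do not try to locate them. As in Nardi, Siegmund and Yakir [14] and in [11], we introduce an auxiliary random index and change the measure given that index. The reduction of a degenerate Laplace problem to a finite-dimensional integral is due, for a fixed mean-field model, to Bolthausen [4]; see also [6, 9]. In our problem the model changes with $b$, so every estimate must be uniform. Cameron–Martin shifts generated by random points are also used in [8].

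Section 2 describes two applications, and Section 3 states the results. Theorem 1 is proved in Section 4 and the remaining results in Section 5. Supporting lemmas are collected in Section 6.

## 2. Applications

### 2.1. Hypothesis testing

Let $\mathcal N(T)$ be the total count of a Cox process with log-intensity $\mathbf x(t)^\top\beta+\sigma f(t)$. The $p$-value of an observed count $b$ is $P(\mathcal N(T)>b)$. A linear trend puts the maximum of the mean on the boundary, and a categorical covariate makes the mean discontinuous. Both cases are excluded in [11] and covered by Theorems 3 and 4. Corollary 2 shows that a boundary maximum changes the $p$-value by more than any power of $\log b$.

### 2.2. Financial applications

A portfolio $\sum_{i\le n}p_ie^{\sigma(t_i)f(t_i)}$ with positive weights and $\sum p_i=1$ has the form (1). Since our approximations are uniform in $\nu$, they hold uniformly in $n$, in the weights and in the positions $t_i$. One formula thus covers a fixed number of assets, the continuum limit, and all intermediate regimes.

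## 3. Main results

### 3.1. Problem setting

Let $\mathbb H\subset L^2(P)$ be the closed span of the field, and write $\theta_t$ for $f(t)$ regarded as a vector of $\mathbb H$. An element $h\in\mathbb H$ is identified with the function $h(t)=\langle h,\theta_t\rangle$. For some $L\ge2$ we assume the following.

- **A1.** $T\subset R^d$ is a Borel set and $\nu$ is a finite nonzero Borel measure on $T$. The field $f$ is centered, with unit variance and continuous covariance $C(s,t)$.
- **A2.** $\sigma$ is Borel measurable and $L^{-1}\le\sigma\le L$.
- **A3.** In the pseudometric $\|\theta_s-\theta_t\|$, every ball of $T$ can be covered by $L$ balls of half the radius.

We use the version of $f$ that is uniformly continuous in this pseudometric (Lemma 1).

**Remark 1.** A3 holds whenever $1-C(s,t)$ lies between two constant multiples of $\sum_i|s_i-t_i|^{\alpha_i}$, with all $\alpha_i>0$. This includes the Matérn and Ornstein–Uhlenbeck covariances on bounded sets, and all fields considered in [10–12]. No local expansion of $C$ is needed.

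### 3.2. Notations

Let $\varphi$ and $\Psi$ be the standard normal density and tail function. Let $b>\nu(T)$ and $\nu_b=\nu/b$. For a probability measure $\rho\ll\nu$ put

$$D(\rho)=\int\log\frac{d\rho}{d\nu_b}\,d\rho,\qquad \bar\sigma_\rho=\int\sigma\,d\rho,\qquad \pi_\rho(dt)=\frac{\sigma(t)\rho(dt)}{\bar\sigma_\rho},\qquad m_\rho=\int\theta_t\,\pi_\rho(dt).$$

Define

$$r(\rho)=\frac{D(\rho)}{\bar\sigma_\rho\|m_\rho\|}=\frac{D(\rho)}{\{\iint\sigma(s)\sigma(t)C(s,t)\,\rho(ds)\rho(dt)\}^{1/2}},\qquad u=\inf_\rho r(\rho). \tag{2}$$

Then $L^{-1}\log(b/\nu(T))\le u<\infty$. For bounded $g$, the Gibbs variational formula states that

$$\log\int e^{g}d\nu_b=\sup_\rho\Big\{\int g\,d\rho-D(\rho)\Big\}. \tag{3}$$

In particular, $\int\sigma f\,d\rho>D(\rho)$ implies $I(T)>b$. Hence

$$P(I(T)>b)\ge\Psi(u). \tag{4}$$

We measure distances by $\delta(s,t)=\sqrt u\,\|\theta_s-\theta_t\|$, so that $C(s,t)=1-\delta(s,t)^2/(2u)$.

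An *$(M,\varepsilon,K)$-chart* is a Borel map $\psi=(\psi_1,\psi_2):T\to R^k$, with $k\le K$, that has the following two properties. The block $\psi_2$ may be absent.

- **B1.** $M^{-1}\delta(s,t)^{1/2}-M\le|\psi_1(s)-\psi_1(t)|\le M(1+\delta(s,t))$ for all $s,t$, and $|\psi_2|\le K$.
- **B2.** For each $s\in T$ there is a linear map $B_s:R^k\to\mathbb H$ of norm at most one such that, for all $t$,
$$\big\|\sqrt u(\theta_t-\theta_s)-B_s(\psi(t)-\psi(s))\big\|\le\varepsilon\,(1+\delta(s,t)^2).$$

For a differentiable homogeneous field the chart will be $\psi(t)=\sqrt u\,t$. Given a chart, set $\Xi(\rho)=\sqrt u\int\psi\,d\pi_\rho$ and

$$J(y)=\tfrac12\min_\rho\big\{r(\rho)^2+|y-\Xi(\rho)|^2\big\},\qquad \mathcal Y=\{y\in R^k:J(y)\le u^2/2+u^{2/3}\}. \tag{5}$$

Let $\rho_y$ be any measurable choice of minimizers (Lemma 5). For $\rho=\rho_y$ and $\bar\psi=\int\psi\,d\pi_\rho$, let $\Gamma_y$ be the trace class operator on $L^2(\sigma\,d\pi_\rho)$ with kernel

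$$u\langle\theta_s-m_\rho,\theta_t-m_\rho\rangle-(\psi(s)-\bar\psi)^\top(\psi(t)-\bar\psi).$$

Put $H(y)=\det(1-\Gamma_y)^{-1/2}$.

### 3.3. The main theorems

**Theorem 1.** *Assume A1–A3.*

*(i) There is $M=M(L)$ with the following property. For each $\varepsilon\in(0,1]$ there is $K=K(L,\varepsilon)$ such that an $(M,\varepsilon,K)$-chart exists for every $b>\nu(T)$.*

*(ii) For every $M$ there is $\varepsilon_0=\varepsilon_0(L,M)>0$ such that, for any $(M,\varepsilon,K)$-charts with $\varepsilon\le\varepsilon_0$,*

$$P(I(T)>b)=\frac{1+o(1)}{(2\pi)^{(k+1)/2}\,u}\int_{\mathcal Y}H(y)\,e^{-J(y)}\,dy \tag{6}$$

*as $b/\nu(T)\to\infty$. For fixed $L,M,K$, the convergence is uniform in $T,f,\sigma,\nu$ and the chart, and $H$ lies between a positive constant and $2$ on $\mathcal Y$.*

The next results use the following condition, which implies A3 for some $L$.

- **A4.** $T$ is compact, and $f$ is the restriction of a homogeneous field on $R^d$ with covariance function $C(t)\in C^2$. The Hessian of $C$ at the origin is minus the identity, and $C(s-t)<1$ for distinct $s,t\in T$.

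**Theorem 2.** *Under A1, A2 and A4, uniformly in $\nu$ and $\sigma$ as $b/\nu(T)\to\infty$,*

$$P(I(T)>b)\sim\frac{u^{d-1}}{(2\pi)^{(d+1)/2}}\int_{R^d}\sup_\rho\,\exp\Big\{-\frac{r(\rho)^2}2-\frac{u^2}{2}\Big|\tau-\int t\,\pi_\rho(dt)\Big|^2\Big\}\,d\tau. \tag{7}$$

With two more derivatives the supremum can be computed. For $\tau\in R^d$, let $w=w(\tau)$ be the positive solution of

$$\int_T\exp\{w\,\sigma(t)(1-|t-\tau|^2/2)\}\,\nu(dt)=b, \tag{8}$$

and let $w=\infty$ if there is none. The solution is unique by convexity. Let $\gamma_\tau$ be the probability measure whose density with respect to $\nu_b$ is the integrand in (8), and write $\pi_\tau=\pi_{\gamma_\tau}$. With $C_4(t)=\frac1{24}\sum_{ijkl}\partial^4_{ijkl}C(0)t_it_jt_kt_l$, define

$$\Theta(\tau)=\frac{w^2}2\iint C_4(s-t)\,\pi_\tau(ds)\pi_\tau(dt)-\frac{w^2}8\Big(\int|t-\tau|^2\pi_\tau(dt)\Big)^2.$$

**Theorem 3.** *Assume A1, A2, A4 and $C\in C^4$. Let $w_*=\inf w$ and $\mathcal T=\{\tau:w(\tau)\le w_*+1\}$. Then, uniformly in $\nu$ and $\sigma$ as $b/\nu(T)\to\infty$,*

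$$P(I(T)>b)\sim\frac1{(2\pi)^{(d+1)/2}}\int_{\mathcal T}w(\tau)^{d-1}\exp\Big\{-\frac{w(\tau)^2}2+\Theta(\tau)\Big\}\,d\tau. \tag{9}$$

For constant $\sigma$, let $v$ be the level used in [11], that is, the larger solution of $(2\pi/(\sigma v))^{d/2}e^{\sigma v}=b$. Put

$$H_0=(2\pi)^{-(d+1)/2}\exp\Big\{\frac{2\sum_{i,j}\partial^4_{iijj}C(0)-d^2}{8\sigma^2}\Big\}.$$

**Corollary 1.** *In Theorem 3, let $\sigma$ be constant, let $T$ be the closure of its interior, and let $\nu(dt)=e^{\mu(t)}dt$ with $\mu$ continuous. Put $\mu_*=\max\mu$ and*

$$\mu_b(\tau)=\log\int_T\Big(\frac{\sigma v}{2\pi}\Big)^{d/2}e^{\mu(t)-\sigma v|t-\tau|^2/2}dt.$$

*Then*

$$P(I(T)>b)\sim H_0\,e^{d\mu_*/(2\sigma^2)}\,v^{d-1}\int_{R^d}\exp\Big\{-\frac12\Big(v-\frac{\mu_b(\tau)}\sigma\Big)^2\Big\}\,d\tau. \tag{10}$$

**Remark 2.** Suppose that $\mu$ is $C^2$ and has only interior maximizers, and let $\Delta\mu$ denote its Hessian. Near the maximizers,

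$$\mu_b=\mu+\frac{\mathrm{Tr}\,\Delta\mu+|\partial\mu|^2}{2\sigma v}+o(1/v).$$

So (10) becomes

$$H_0\,v^{d-1}\int_T\exp\Big\{-\frac12\Big(v-\frac{\mu(t)}\sigma\Big)^2+\frac{d\cdot\mu(t)+\mathrm{Tr}\,\Delta\mu(t)}{2\sigma^2}\Big\}dt.$$

The same holds for constant $\mu$ when $\partial T$ is a null set. This is the approximation of [11], apart from one term. Evaluating the Gaussian integral in the constant of [11] gives $H_0$ with one of the two copies of $\sum_{i,j}\partial^4_{iijj}C(0)$ replaced by $\sum_i\partial^4_{iiii}C(0)$. The two constants agree for $d=1$. For $d\ge2$ the mixed terms are needed, because the probability is invariant under rotations of the coordinates and $\sum_i\partial^4_{iiii}C(0)$ is not.

**Corollary 2.** *In Corollary 1, let $T=[0,1]$ and $\mu(t)=-\sigma at$ with $a>0$. Put $n=v/\sigma$ and $z_n=\{\log(n/(2\pi a^2))\}^{1/2}$. Then*

$$P(I(T)>b)\sim\frac{H_0}\sigma\Big(\frac{2\pi}{az_n}\Big)^{1/2}n^{-3/4}\,(1-\Psi(z_n))^n\exp\Big\{-\frac{v^2+a^2}2-a\sqrt n\,z_n\Big\}.$$

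*In particular, the probability equals $\exp\{-v^2/2-(a+o(1))\sqrt{n\log n}\}$.*

*Proof.* Substitute $z=\sigma\sqrt n\,\tau-a/\sqrt n$ in (10). Completing the square shows that the integrand is

$$e^{-(v^2+a^2)/2}\,e^{-a\sqrt nz}\,\{\Psi(z-\sigma\sqrt n)-\Psi(z)\}^n\,e^{-\mu_b^2/(2\sigma^2)}.$$

This is at most $e^{-(v^2+a^2)/2+g(z)}$, where $g(z)=n\log(1-\Psi(z))-a\sqrt nz$. The ratio of the two expressions tends to one uniformly on $|z-z_n|\le n^{-1/5}$. The function $g$ is concave, $g'(z_n)=O(1)$, and $g''\sim-a\sqrt nz_n$ on that interval. Laplace's method gives the result. ∎

The approximation carries over to the associated point process, as it does in [11].

**Theorem 4.** *Fix a model satisfying A1–A3. Given $f$, let $\mathcal N(T)$ be Poisson with mean $I(T)$. Then $P(\mathcal N(T)>b)\sim P(I(T)>b)$.*

*Proof.* Write $P(I(T)>e^x)=\Psi(G(x))$. Since $\log I(T)$ is convex in $f$, Lemma 1(c) shows that the nondecreasing function $G$ is concave for large $x$. It is therefore Lipschitz there, and $G(x)=O(x)$. It follows that

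$$P(I(T)>b\pm b^{2/3})\sim P(I(T)>b)\ge e^{-O(\log^2b)}. \tag{11}$$

On $\{I(T)>b+b^{2/3}\}$, the conditional probability that $\mathcal N(T)>b$ tends to one uniformly. On $\{I(T)\le b-b^{2/3}\}$ it is at most $e^{-b^{1/3}/3}$, by Chernoff's bound. ∎

**Remark 3.** For a fixed model, $\sigma$ may be allowed to vanish. Let $\sigma_*>0$ be its essential supremum and let $T'=\{\sigma<\sigma_*/2\}$. For $p\ge1$ we have $E\,I(T')^p\le\nu(T)^pe^{p^2\sigma_*^2/8}$, so

$$\log P(I(T')>b^{2/3})\le-(8/9+o(1))\,\sigma_*^{-2}\log^2b.$$

By (4), $\log P(I(T\setminus T')>b)\ge-(1/2+o(1))\sigma_*^{-2}\log^2b$. Hence (11) gives $P(I(T)>b)\sim P(I(T\setminus T')>b)$, and the assumptions are needed only on $T\setminus T'$. This covers fractional Brownian motion on $[0,1]$ with an arbitrary $\nu$.

By B1, the set $\mathcal Y$ has diameter $O(u)$. Thus (6) implies $P(I(T)>b)=O(u^k)\Psi(u)$. The following example shows that Theorem 1 is false if A3 is replaced by Hölder, or even Lipschitz, continuity.

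**Proposition 1.** *There is a model on $[0,1]$ satisfying A1, A2 and $\|\theta_s-\theta_t\|\le|s-t|$ for which $P(I(T)>b)/\Psi(u)$ is not bounded by any power of $u$.*

### 3.4. The change of measure

Define $S(f)$ by $\int e^{\sigma(f-S(f))}d\nu_b=1$, and let $d\rho_f=e^{\sigma(f-S(f))}d\nu_b$. Then $I(T)>b$ if and only if $S(f)>0$. We enlarge the probability space in two steps.

1. Given $f$, draw $t_1,t_2,\dots$ independently from $\rho_f$ and write $\sigma_i=\sigma(t_i)$. Let $N$ be the first $n$ with $\sigma_1+\dots+\sigma_n\ge u$. Set
$$W=\sum_{i\le N}\sigma_i,\qquad h=\sum_{i\le N}\sigma_i\theta_{t_i},\qquad\hat\Xi=\frac{\sqrt u}W\sum_{i\le N}\sigma_i\psi(t_i).$$
2. Let $y$ be $\hat\Xi$ plus an independent standard normal vector in $R^k$.

Note that $u\le W<u+L$ and $N\le\lceil Lu\rceil$.

The proof integrates in the opposite order. Given $y$, the points are drawn from $\rho_y$, and given the points, the field is shifted by $h$. The shift produces an attraction $e^{\|h\|^2/2}$ between the points, which is the source of possible degeneracy. Step 2 produces the factor $e^{-|y-\hat\Xi|^2/2}$. By B2, this factor offsets the attraction up to a term of order $\varepsilon$, whatever $\nu$ is.

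## 4. Proof of Theorem 1

From now on, $c$ denotes a large constant that depends only on $L$ and $M$ and may change from line to line. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $u\to\infty$. They may also depend on $K$, and are uniform in everything else.

### Construction of the chart

Take $\iota$ and $M$ from Lemma 1(d), and put $\psi_1=u^{1/4}\iota$. This satisfies B1.

Let $R_1=1+4/\varepsilon$. Take a maximal $\varepsilon/2$-separated subset of $(T,\delta)$, which is finite. Let $x(t)$ be the point of this net nearest to $t$, with ties broken in a fixed order. By A3, the number of net points within distance $2R_1$ of a given point is bounded in terms of $L$ and $\varepsilon$. So the net can be colored with $k_2=k_2(L,\varepsilon)$ colors in such a way that distinct points within distance $2R_1$ have different colors.

Let $K_1=R_1\sqrt{k_2}$, and set $\psi_2(t)=K_1e_j\in R^{k_2}$ when $x(t)$ has color $j$. Fix $s$, and let $B_s$ vanish on the first block. If a net point $x$ of color $j$ satisfies $\delta(s,x)\le R_1$, it is unique, and we put $B_se_j=\sqrt u(\theta_x-\theta_s)/K_1$. Otherwise we put $B_se_j=0$. Then $\|B_s\|\le1$.

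If $\delta=\delta(s,t)\le4/\varepsilon$, the left side of B2 is at most $\delta(t,x(t))+\delta(s,x(s))\le\varepsilon$. Otherwise it is at most $\delta+R_1+1\le4\delta\le\varepsilon\delta^2$. This proves (i).

### Preliminary calculations

Let $\tilde\nu=e^{u\sigma}\nu_b$. We say that a probability measure $\rho$ is *concentrated at* $s\in T$ if

$$\frac{d\rho}{d\tilde\nu}(t)\le c_0\,e^{-\delta(s,t)^2/c_0},$$

where $c_0=c_0(L)$ is fixed large enough for Lemmas 4 and 5. By Lemma 2, such a measure satisfies

$$\int e^{\delta(s,t)^2/(2c_0)}\rho(dt)\le c. \tag{12}$$

With $R=R(L)$ from Lemma 6, let $\mathcal G_y$ be the set of samples for which

$$|y-\hat\Xi|\le\sqrt u\qquad\text{and}\qquad\inf_{s'\in T}\sum_{i\le N}\delta(s',t_i)^2<Ru.$$

Let $\mathcal L$ be the event of Lemma 4, and condition on a realization of $f$ in $\mathcal L\cap\{I(T)>b\}$. Then $\rho_f$ is concentrated at some point, and $r(\rho_f)\le u+cu^{-1/2}$. By Lemma 6(a) and (b), with conditional probability $1-o(1)$ the sample lies in $\mathcal G_y$ and $|y-\Xi(\rho_f)|\le u^{1/4}$. In that case $J(y)\le u^2/2+O(\sqrt u)$, so $y\in\mathcal Y$. Since $P(\mathcal L^c)=o(\Psi(u))$, inequality (4) gives

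$$P(I(T)>b)\sim P\big(S(f)>0,\ y\in\mathcal Y,\ (t_i)\in\mathcal G_y\big).$$

On $\{N=n\}$, the density of the sample with respect to $\nu_b^{\otimes n}$ is $\exp\{\sum_i\sigma_if(t_i)-WS(f)\}$. Fubini's theorem and the Cameron–Martin formula therefore yield

$$P(I(T)>b)\sim(2\pi)^{-k/2}\int_{\mathcal Y}\Lambda(y)\,dy, \tag{13}$$

where

$$\Lambda(y)=\sum_n\int_{\{N=n\}\cap\mathcal G_y}\kappa\,e^{\|h\|^2/2-|y-\hat\Xi|^2/2}\,d\nu_b^{\otimes n},\qquad\kappa=E\big[e^{-WS(f+h)};\,S(f+h)>0\big].$$

The expectation defining $\kappa$ is over $f$ alone, with the sample fixed. We evaluate $\Lambda(y)$ in three parts. Part 1 changes the law of the sample, Part 2 approximates $\kappa$, and Part 3 computes the remaining expectation.

### Part 1

Fix $y\in\mathcal Y$, and write $\rho,r,\pi,m$ for $\rho_y$ and its associated quantities. Put

$$a=y-\Xi(\rho),\qquad\omega=m/\|m\|,\qquad\ell(t)=\sqrt u\,\|\theta_t-\omega\|.$$

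By (5), $0\le r-u\le u^{-1/3}$ and $|a|\le2u^{1/3}$. By Lemma 5,

$$\frac{d\rho}{d\nu_b}(t)=\exp\big\{\sigma(t)\big[r\,\omega(t)+\lambda^\top(\psi(t)-\bar\psi)\big]\big\},\qquad\lambda=\frac{\sqrt u\,\|m\|}r\,a. \tag{14}$$

The same lemma shows that $\rho$ is concentrated at a point $s$ with

$$\ell(t)\le c+\delta(s,t),\qquad1-\|m\|\le c/u. \tag{15}$$

We first show that

$$\sum_{i\le N}\big(1+\delta(s,t_i)^2\big)\le cu\quad\text{on }\mathcal G_y. \tag{16}$$

Let $s'$ be a point as in the definition of $\mathcal G_y$. By B1, the first block of $\hat\Xi/\sqrt u$ is within $c$ of $\psi_1(s')$. By B1 and (12), the first block of $\bar\psi$ is within $c$ of $\psi_1(s)$. Also $|\hat\Xi/\sqrt u-\bar\psi|\le2$ on $\mathcal G_y$. The lower bound in B1 now gives $\delta(s,s')\le c$, and (16) follows. The constant in (16) does not depend on $K$ or $\varepsilon$.

Let $Q$ be the law under which the $t_i$ are independent with distribution $\rho$. Define

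$$X=\sum_{i\le N}\sigma_i(\theta_{t_i}-m),\qquad Y=u^{-1/2}\sum_{i\le N}\sigma_i(\psi(t_i)-\bar\psi),\qquad\beta=\langle h,\omega\rangle-r.$$

Then $y-\hat\Xi=a-(u/W)Y$, so Lemma 6 gives $Q(\mathcal G_y)\to1$. Since $\omega(t)=1-\ell(t)^2/(2u)$, (15) and (16) give $|\beta|\le c$ on $\mathcal G_y$. The vectors $h$ and $X$ differ by a multiple of $\omega$, so

$$\|h-r\omega\|^2=\beta^2+\|X\|^2-\langle X,\omega\rangle^2.$$

By (14), $d\nu_b^{\otimes n}/d\rho^{\otimes n}=\exp\{-r\langle h,\omega\rangle-\sqrt u\,\lambda^\top Y\}$ on $\{N=n\}$. Collecting the exponents, we obtain

$$\Lambda(y)=e^{-J(y)}E^Q\big[\kappa\,e^{\beta^2/2}\,e^{\mathcal E}\,V;\ \mathcal G_y\big],\qquad V=e^{(\|X\|^2-|Y|^2)/2}, \tag{17}$$

where

$$\mathcal E=\Big(\frac uW-\frac{u\|m\|}r\Big)a^\top Y+\frac12\Big(1-\frac{u^2}{W^2}\Big)|Y|^2-\frac12\langle X,\omega\rangle^2.$$

Both coefficients in parentheses are $O(1/u)$. On $\mathcal G_y$ we have $|Y|=O(\sqrt u)$, so $\mathcal E$ is bounded above there. Lemma 6(b), applied to multiples of $\psi-\psi(s)$ and of $\ell^2$, gives $E^Q|Y|^2=O(1)$ and $E^Q\langle X,\omega\rangle^2=O(1/u)$. Hence $\mathcal E\to0$ in $Q$-probability.

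### Part 2

We claim that, uniformly over samples in $\mathcal G_y$ with $\|X\|\le\log u$,

$$u\kappa=\varphi(\beta)+o(1). \tag{18}$$

Write $S^*=S(f+h)$. By (14), the equation defining $S^*$ is

$$\int\exp\{\sigma(t)[\beta+f(s)-S^*+\mathcal R(t)]\}\,\rho(dt)=1,$$

where

$$\mathcal R(t)=\langle h-r\omega,\theta_t-\omega\rangle-\lambda^\top(\psi(t)-\bar\psi)+f(t)-f(s).$$

We have $\|h-r\omega\|\le c+\log u$ and $|\lambda|\le2u^{-1/6}$. By (15), B1 and Lemma 3, it follows that $|\mathcal R(t)|\le\eta(1+\delta(s,t)^2)$ for a random variable $\eta\ge0$ with $E\eta=o(1)$. By (12),

$$|S^*-\beta-f(s)|\le L\,\Big|\log\int e^{\sigma\mathcal R}d\rho\Big|\to0\quad\text{in probability}.$$

Thus $S^*-\beta$ converges in law to a standard normal variable.

Convexity upgrades this to convergence of densities. Define $G$ by $P(S^*>x)=\Psi(G(x))$. We have shown that $G(x)-(x-\beta)\to0$ uniformly on $[-1,2]$. The set $\{(g,x):\int e^{\sigma(g+h-x)}d\nu_b\le1\}$ is convex, so $G$ is concave on this interval by Lemma 1(c). Therefore its one-sided derivatives tend to $1$ uniformly on $[0,1]$. Consequently

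$$\kappa=\int_0^1e^{-Wx}\varphi(G(x))G'(x)\,dx+O(e^{-u})=\frac{\varphi(\beta)+o(1)}u,$$

which is (18).

### Part 3

Let $X'=(X-B_sY)/\varepsilon$ and $U=\|X\|^2+\|X'\|^2$. Since $\|B_s\|\le1$,

$$\|X\|^2-|Y|^2\le\|X\|^2-\|X-\varepsilon X'\|^2\le\varepsilon U. \tag{19}$$

Both $X$ and $X'$ have the form $G_g$ of Lemma 6, with $\|g(t)\|\le1+\delta(s,t)^2$. For $X'$ this is exactly B2. By (16), both have norm at most $c\sqrt u$ on $\mathcal G_y$. In that range the bound of Lemma 6(b) is Gaussian, so

$$Q(U\ge x,\ \mathcal G_y)\le4e^{-x/c}\quad\text{for all }x\ge0. \tag{20}$$

We choose $\varepsilon_0\le\min\{1,1/(2c)\}$, with $c$ as in (20). Then (19) gives $E^Q[V^2;\mathcal G_y]\le c$.

On $\{\|X\|>\log u\}$ we use $\kappa\le1$. By (20) and the Cauchy–Schwarz inequality, this event contributes $O(e^{-(\log u)^2/c})=o(1/u)$ to the expectation in (17). On its complement we use (18), the properties of $\mathcal E$, and the $L^2$ bound on $V$. This gives

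$$\Lambda(y)=\frac{e^{-J(y)}}{\sqrt{2\pi}\,u}\big(E^Q[V;\mathcal G_y]+o(1)\big). \tag{21}$$

Let $(X_*,Y_*)$ be the integral of $(\sqrt u(\theta_t-m),\psi(t)-\bar\psi)$ against a Gaussian white noise with control measure $\sigma\,d\pi$. Define $U_*$ and $V_*$ from this pair as $U$ and $V$ were defined from $(X,Y)$. Then (19) holds for the pair, and $EU_*\le c$. Since $U_*$ is the squared norm of a centered Gaussian vector, decreasing $\varepsilon_0$ ensures that

$$EV_*^2\le Ee^{\varepsilon U_*}\le(1-2\varepsilon EU_*)^{-1/2}\le2. \tag{22}$$

The pairs $(\|X\|^2,|Y|^2)$ and $(\|X_*\|^2,|Y_*|^2)$ are tight. By the two $L^2$ bounds, we may therefore multiply $V$ and $V_*$ by a smooth compactly supported cutoff in these pairs, at an arbitrarily small cost. Lemma 6(c) and $Q(\mathcal G_y)\to1$ then give

$$E^Q[V;\mathcal G_y]=EV_*+o(1).$$

Expand the white noise in an eigenbasis of $\Gamma_y$. Then $\|X_*\|^2-|Y_*|^2=\sum_j\zeta_j\xi_j^2$, where the $\zeta_j$ are the eigenvalues and the $\xi_j$ are independent standard normal variables. By (22), every $\zeta_j<1/2$, and

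$$EV_*=\prod_j(1-\zeta_j)^{-1/2}=H(y)\le2.$$

Jensen's inequality gives $H(y)\ge\exp(-E|Y_*|^2/2)$, which is bounded away from zero.

### Summary

We have shown that $\Lambda(y)\sim H(y)e^{-J(y)}/(\sqrt{2\pi}\,u)$ uniformly on $\mathcal Y$. Substituting this into (13) proves (6). ∎

We record one more fact. If the maps $B_s$ are isometries, then $|Y_*|=\|X_*-\varepsilon X_*'\|$, so $|\log V_*|\le\varepsilon U_*$. By (22),

$$|H(y)-1|\le Ee^{\varepsilon U_*}-1\le c\,\varepsilon. \tag{23}$$

## 5. Proofs of the remaining results

In the first three proofs, constants may also depend on the covariance function and on $T$.

### Proof of Theorem 2

Under A4, $\|\theta_s-\theta_t\|$ is comparable to $|s-t|$ on $T$. So A3 holds, and $\psi(t)=\sqrt u\,t$ satisfies B1.

The map $t\mapsto\theta_t$ has a uniformly continuous derivative $B_s$, which is an isometry from $R^d$ into $\mathbb H$. The left side of B2 is therefore at most $\delta(s,t)\,\varpi(|t-s|)$, where $\varpi$ is bounded and $\varpi(0+)=0$. Fix $\varepsilon>0$. If $\delta(s,t)\ge\sup\varpi/\varepsilon$, then B2 holds. Otherwise $|t-s|\to0$ as $u\to\infty$, so B2 holds for large $u$.

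Thus $H\to1$ uniformly, by (23). Substituting $y=u\tau$ in (6) gives (7) with the integral restricted to $u\tau\in\mathcal Y$. Outside this set,

$$J(u\tau)\ge u^2/2+\max\{u^{2/3},\ u^2\,\mathrm{dist}(\tau,\mathrm{conv}\,T)^2/2\}.$$

The rest of the integral therefore contributes $o(\Psi(u))$, which is negligible by (4). ∎

### Proof of Theorem 3

Call $\rho$ *localized at* $\tau$ if $\int e^{u|t-\tau|^2/c}d\rho\le c$. For such $\rho$, with $\pi=\pi_\rho$, put

$$q=\int|t-\tau|^2d\pi,\qquad q_0=\Big|\int(t-\tau)\,d\pi\Big|^2,\qquad p=\iint C_4(s-t)\,d\pi\,d\pi.$$

Then $q_0\le q=O(1/u)$ and $p=O(u^{-2})$. Taylor expansion of $C$ gives $\|m_\rho\|^2=1-q+q_0+p+o(u^{-2})$. Hence $A=(1-q/2)/\|m_\rho\|$ satisfies

$$A^2=1-q_0\,(1+O(1/u))-p+q^2/4+o(u^{-2}). \tag{24}$$

If $w=w(\tau)$ is finite, then $D(\rho)=w\bar\sigma_\rho(1-q/2)+\mathrm{KL}(\rho|\gamma_\tau)$, where KL denotes relative entropy. So

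$$r(\rho)=wA+\frac{\mathrm{KL}(\rho|\gamma_\tau)}{\bar\sigma_\rho\|m_\rho\|}. \tag{25}$$

Suppose first that $w\le u+2$. We have $d\gamma_\tau/d\tilde\nu=\exp\{\sigma(w-u-w|t-\tau|^2/2)\}$. Since $\gamma_\tau$ has mass one, Lemma 2 gives $w\ge u-c\log u$. The same lemma then shows that $\gamma_\tau$ is localized at $\tau$. Taking $\rho=\gamma_\tau$ in (24) and (25), and using $r(\gamma_\tau)\ge u$, we get

$$w\ge u-O(1/u). \tag{26}$$

Thus $w^2=u^2+O(u)$. For every $\rho$ localized at $\tau$, it follows that

$$r(\rho)^2+u^2q_0=w^2-w^2(p-q^2/4)+O(uq_0)+o(1)+\mathcal K, \tag{27}$$

where $\mathcal K\ge u\,\mathrm{KL}(\rho|\gamma_\tau)/c$, and $\mathcal K=0$ for $\rho=\gamma_\tau$. In particular $\Theta(\tau)=O(1)$ and

$$2J(u\tau)\le w^2+O(1). \tag{28}$$

Now let $u\tau\in\mathcal Y$ and $\rho=\rho_{u\tau}$. Then $q_0\le2u^{-4/3}$, so $\rho$ is localized at $\tau$ by Lemma 5. By (3), the left side of (8) is at least $b$ when $w$ is replaced by $r(\rho)/A$. Hence $w\le r(\rho)/A=u+o(1)$, and the preceding paragraph applies.

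Comparing (27) with (28) gives $\mathrm{KL}(\rho|\gamma_\tau)=O(1/u)$. By Pinsker's inequality and the exponential moment bounds, the moments of $\sqrt u(t-\tau)$ of order at most four under $\pi_\rho$ and under $\pi_\tau$ differ by $o(1)$. In particular $uq_0=o(1)$ for $\gamma_\tau$ as well. We apply (27) to $\rho$ for a lower bound and to $\gamma_\tau$ for an upper bound, and obtain

$$J(u\tau)=w^2/2-\Theta(\tau)+o(1),\qquad u\tau\in\mathcal Y.$$

It also follows that $w_*=u+o(1)$ and $u^{-1}\mathcal Y\subset\mathcal T\subset\{w\le u+2\}$. On $\mathcal T\setminus u^{-1}\mathcal Y$, (28) gives $w^2/2\ge u^2/2+u^{2/3}-O(1)$. Since $\mathcal T$ lies within distance $\sqrt2$ of $T$, this part contributes $o(\Psi(u))$ to (9). The result now follows from the proof of Theorem 2. ∎

### Proof of Corollary 1

Let $Z$ be standard normal in $R^d$, and put $p_x(\tau)=E[(e^\mu1_T)(\tau+Z/\sqrt{\sigma x})]$. Then $\mu_b=\log p_v$, and (8) reads

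$$\sigma(w-v)-\tfrac d2\log(w/v)+\log p_w(\tau)=0. \tag{29}$$

We have $p_x\le e^{\mu_*}$, and $p_x\to e^\mu$ in the interior of $T$. Since $w_*\to\infty$, it follows that $w_*=v-\mu_*/\sigma+o(1)$. Differentiating the Gaussian kernel and applying the Cauchy–Schwarz inequality gives

$$|\partial_xp_x|=\frac1{2x}\Big|E\Big[(|Z|^2-d)\big(e^{\mu_*}-(e^\mu1_T)(\tau+Z/\sqrt{\sigma x})\big)\Big]\Big|=O(1/x)\,(e^{\mu_*}-p_x)^{1/2}. \tag{30}$$

Let $\hat w=v-\mu_b/\sigma$. By (29) and (30), $w=\hat w+O(1/v)$ wherever $\min(w,\hat w)\le w_*+1$.

On $\mathcal T_0=\{w\le w_*+v^{-1/2}\}$ we have $p_v\to e^{\mu_*}$ uniformly. So $p_w=p_v+o(1/v)$ there, and

$$w=\hat w-\frac{d\mu_*}{2\sigma^2v}+o(1/v).$$

For $\tau\in\mathcal T_0$, the law of $\sqrt{\sigma w}\,(t-\tau)$ under $\gamma_\tau$ has density at most $1+o(1)$ with respect to the law of $Z$. Its moments therefore converge to those of $Z$, which gives

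$$\Theta(\tau)\to\frac{\sum_{i,j}\partial^4_{iijj}C(0)}{4\sigma^2}-\frac{d^2}{8\sigma^2}.$$

Thus the contributions of $\mathcal T_0$ to (9) and to (10) are asymptotically equal.

Outside $\mathcal T_0$, both $w$ and $\hat w$ exceed $u+v^{-1/2}/2$, by (26). Moreover $\hat w\ge v+v\,\mathrm{dist}(\tau,T)^2/2-O(\log v)$. Both remaining contributions are therefore $o(\Psi(u))$. ∎

### Proof of Proposition 1

Let $\xi_0,\xi_1,\dots$ be independent standard normal variables. We choose positive numbers $p_1,\eta_1,p_2,\eta_2,\dots$ in this order, each sufficiently small in terms of the previous ones. Put

$$\sigma_j=1-2^{-j},\qquad\alpha_j=(1-j\eta_j^2)^{1/2}\ge\tfrac12,\qquad u_j=\frac{\alpha_j}{\sigma_j\eta_j^2},\qquad b_j=p_je^{\sigma_j\alpha_ju_j}.$$

The $j$th cluster consists of the $2^j$ unit vectors $\alpha_j\xi_0+\eta_j(\pm\xi_1\pm\dots\pm\xi_j)$. If $\sum_j2^j\sqrt j\,\eta_j$ is small, all clusters lie on a curve of length at most one in the unit sphere of $L^2(P)$. Its constant speed parametrization defines $f$ on $[0,1]$.

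Give each point of cluster $j$ the mass $2^{-j}p_j$ and the scale $\sigma_j$, and put $\sigma=1$ elsewhere. Then $I(T)=\sum_jI_j(\xi)$, where

$$I_j(\xi)=p_je^{\sigma_j\alpha_j\xi_0}\prod_{i=1}^j\cosh(\sigma_j\eta_j\xi_i).$$

Since $\sigma_j\alpha_j>\sigma_{j-1}$ for small $\eta_j$, the parameters can be chosen so that, for all $j$,

$$\sum_{i\ne j}p_ie^{\sigma_iu_j}\le b_j/(8u_j).$$

Let $x\in\ell^2$ with $|x|\le u_j-1/u_j$. From $\log\cosh z\le z^2/2$ we get

$$I_j(x)\le p_j\exp\Big\{\sigma_j\alpha_j\Big(x_0+\frac{|x|^2-x_0^2}{2u_j}\Big)\Big\}\le p_je^{\sigma_j\alpha_j|x|}\le b_j\Big(1-\frac1{8u_j}\Big).$$

So $\sum_iI_i(x)\le b_j$ on this ball, and (3) gives $u\ge u_j-1/u_j$ at $b=b_j$. The uniform law on cluster $j$ has $r(\rho)=u_j$, so $u\le u_j$. In particular $\Psi(u)=O(\Psi(u_j))$.

On the other hand, $\log\cosh z\ge z^2/2-z^4/12$. Hence $I_j(\xi)>b_j$ whenever

$$\max_{1\le i\le j}|\xi_i|\le u_j^{1/4}\qquad\text{and}\qquad\xi_0>u_j-\frac{\xi_1^2+\dots+\xi_j^2}{2u_j}+\frac j{u_j}.$$

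On this cube, the density of $(\xi_1,\dots,\xi_j)$ times the conditional probability of the second event is at least $k_j\Psi(u_j)$, where $k_j>0$ depends only on $j$. For small $\eta_j$ we conclude that

$$P(I(T)>b_j)\ge k_ju_j^{j/4}\Psi(u_j)\ge u_j^{j/5}\Psi(u_j).\qquad∎$$

## 6. Lemmas

The first lemma collects the known results that we use.

**Lemma 1.**

*(a) (Dudley; see [1].) A centered Gaussian field $g$ whose covering numbers $n(x)$ in its canonical metric satisfy $\int_0^\infty\sqrt{\log n(x)}\,dx<\infty$ has a uniformly continuous version, and $E\sup g$ is at most a universal multiple of this integral.*

*(b) (Borell–TIS; see [1].) If $g$ is a bounded centered Gaussian field with variances at most one, then $P(\sup g>E\sup g+x)\le e^{-x^2/2}$ for $x>0$.*

*(c) (Ehrhard [5].) Let $f$ be a Gaussian element of a separable Banach space. Let $F_x$ be closed convex sets with $\alpha F_x+(1-\alpha)F_{x'}\subset F_{\alpha x+(1-\alpha)x'}$ for $\alpha\in[0,1]$. Then $x\mapsto\Psi^{-1}(P(f\notin F_x))$ is concave on every interval on which it is finite.*

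*(d) (Assouad [3].) Under A3 there is a map $\iota:T\to R^{k_1}$ with*
$$M^{-1}\|\theta_s-\theta_t\|^{1/2}\le|\iota(s)-\iota(t)|\le M\|\theta_s-\theta_t\|^{1/2},$$
*where $k_1$ and $M$ depend only on $L$.*

*(e) (Bernstein's inequality in Hilbert space; a consequence of [15, Theorem 3.1].) Let $\eta_i$ be independent centered vectors in a separable Hilbert space with $Ee^{\|\eta_i\|/A}\le2$. Then*
$$P\Big(\max_{l\le n}\Big\|\sum_{i\le l}\eta_i\Big\|\ge x\Big)\le2\exp\Big\{-\frac14\min\Big(\frac{x^2}{nA^2},\frac xA\Big)\Big\}.$$

The next lemma takes the place of all regularity conditions on $\nu$.

**Lemma 2.** *For all $s\in T$ and $x\ge0$, $\tilde\nu\{t:\delta(s,t)\le x\}\le c(1+x)^c$. In particular, $\tilde\nu(T)\le u^c$ for large $u$.*

*Proof.* For every $\rho$, (2) gives $u\int\sigma(t)C(s,t)\,\rho(dt)\le u\bar\sigma_\rho\|m_\rho\|\le D(\rho)$. By (3),

$$\int e^{-\sigma(t)\delta(s,t)^2/2}\,\tilde\nu(dt)=\int e^{u\sigma(t)C(s,t)}\,\nu_b(dt)\le1.$$

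So every $\delta$-ball of radius one has mass at most $e^{L/2}$. Now apply A3, and note that $\delta\le2\sqrt u$. ∎

**Lemma 3.** *Let $g_s(t)=f(t)-C(s,t)f(s)$ and*

$$Z_s=\sup_{t:\,\delta(s,t)>0}\frac{\sqrt u\,|g_s(t)|}{\delta(s,t)^{1/2}+\delta(s,t)^{3/2}}.$$

*Then $Z_s$ is independent of $f(s)$, and $Ee^{Z_s^2/(2c_1)}\le2$ for some $c_1=c_1(L)$.*

*Proof.* The field $g_s$ is the projection of $f$ orthogonal to $f(s)$. Its increments are dominated by those of $f$, and $g_s(s)=0$. By A3 and Lemma 1(a), $E\sup_{\delta(s,t)\le x}\sqrt u\,|g_s(t)|\le cx$. The shell $2^{j-1}<\delta(s,t)\le2^j$ thus contributes at most $c2^{-|j|/2}$ to $EZ_s$. Summing over all integers $j$ gives $EZ_s\le c$. The weighted field has variances at most one, so Lemma 1(b) completes the proof. ∎

**Lemma 4.** *There is an event $\mathcal L$ with $P(\mathcal L^c)=o(\Psi(u))$ such that the following holds for large $u$. On $\mathcal L\cap\{I(T)>b\}$, the measure $\rho_f$ is concentrated at some point, and $r(\rho_f)\le u+cu^{-1/2}$.*

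*Proof.* Let $T_0$ be a $u^{-2}$-net of $(T,\delta)$ with at most $u^c$ points. Let $\mathcal L_1$ be the event that

$$f(s)^2+Z_s^2/c_1\le u^2+u\quad\text{for all }s\in T_0.$$

Since $P(f(s)^2>x)\le e^{-x/2}$, Lemma 3 gives $P(\mathcal L_1^c)\le2u^ce^{-(u^2+u)/2}$.

Work on $\mathcal L_1\cap\{I(T)>b\}$. Let $s$ maximize $f$ over $T_0$, and put $x=u+1-f(s)\ge0$. At every net point $s'$, both $|f(s')|$ and $Z_{s'}$ are at most $cu$. Hence $\sup_Tf\le f(s)+1$. The event $I(T)>b$ means that

$$1<\int e^{\sigma(f-u)}d\tilde\nu. \tag{31}$$

So Lemma 2 gives $x\le c\log u$, and in particular $f(s)\ge u/2$. The definition of $\mathcal L_1$ also gives $Z_s^2\le cux$. With $\delta=\delta(s,t)$, it follows that

$$f(t)\le f(s)-\delta^2/4+c\sqrt x\,(\delta^{1/2}+\delta^{3/2}).$$

Combining this with the bound on $\sup_Tf$, we obtain

$$f(t)-u\le2-x-\tfrac18\delta^2\,1\{\delta\ge c(1+x)\}. \tag{32}$$

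By (31), (32) and Lemma 2, $1\le ce^{-x/L}(1+x)^c$. Thus $x\le c$. Since $S(f)>0$, (32) shows that $\rho_f$ is concentrated at $s$. All constants here depend only on $L$.

Consequently $\pi_{\rho_f}$ belongs to the set $\mathcal P_s$ of probability measures $\pi$ with $\int\delta(s,t)^2d\pi\le c_2$, for some $c_2=c_2(L)$. For each fixed $s\in T_0$, put

$$F_s=\sup_{\pi\in\mathcal P_s}\frac{\int f\,d\pi}{\|\int\theta_t\,d\pi\|}.$$

On $\mathcal P_s$ we have $1-c/u\le\int C(s,t)\,d\pi\le\|\int\theta_t\,d\pi\|\le1$. Hence $F_s\le f(s)+c|f(s)|/u+cZ_s/\sqrt u$, and $EF_s\le c_3/\sqrt u$. By Lemma 1(b),

$$P\big(F_s>u+(c_3+1)/\sqrt u\big)\le e^{-u^2/2-\sqrt u}.$$

Let $\mathcal L$ be $\mathcal L_1$ with these events removed for all $s\in T_0$. On $\mathcal L\cap\{I(T)>b\}$,

$$r(\rho_f)=\frac{\int f\,d\pi_{\rho_f}-S(f)}{\|m_{\rho_f}\|}\le F_s\le u+cu^{-1/2}.\qquad∎$$

**Lemma 5.** *The minimum in (5) is attained, and minimizers can be chosen measurably in $y$. Every minimizer satisfies (14). If $y\in\mathcal Y$ and $u$ is large, every minimizer is concentrated at a point $s$ for which (15) holds.*

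*Proof.* We have $D\le Lr$. The sublevel sets of $D$ are compact and metrizable in the weak topology of $L^1(\nu)$, and $D$ is lower semicontinuous. The maps $\bar\sigma_\rho$, $\Xi(\rho)$ and $m_\rho$ are continuous, because $\sigma$ and $\psi$ are bounded and $\{\theta_t\}$ is totally bounded. This gives existence, and the measurable selection theorem applies.

A minimizer $\rho$ has a positive density $\nu$-almost everywhere. Otherwise, moving mass $x$ to the set where the density vanishes would change $D$ by $x\log x+O(x)$ and the other quantities by $O(x)$, which would lower the objective.

Now perturb $\rho$ to $(1+xg)\rho$, with $g$ bounded and $\int g\,d\rho=0$. The derivative of the objective at $x=0$ vanishes, so the function

$$\frac r{\|m\|}\Big[\log\frac{d\rho}{d\nu_b}(t)-r\sigma(t)\omega(t)\Big]-\sqrt u\,\sigma(t)\,a^\top(\psi(t)-\bar\psi)$$

is almost everywhere constant. Its $\rho$-integral is zero by (2). This proves (14).

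Let $y\in\mathcal Y$. Since $\|m\|=\int\omega\,d\pi=1-\int\ell^2d\pi/(2u)$, Jensen's inequality and Lemma 2 give

$$-c\log u\le\int\log\frac{d\rho}{d\tilde\nu}\,d\rho=\bar\sigma_\rho(r\|m\|-u)\le\bar\sigma_\rho\Big(1-\frac12\int\ell^2d\pi\Big).$$

Thus $\int\ell^2d\pi\le c\log u$. By B1 and the inequality $\delta(t,t')\le\ell(t)+\ell(t')$, we get $|\psi(t)-\bar\psi|=O(\ell(t)+\sqrt{\log u})$. Since $|\lambda|\le2u^{-1/6}$, (14) yields, for large $u$,

$$\frac{d\rho}{d\tilde\nu}(t)\le\exp\{\sigma(t)(1-\ell(t)^2/4)\}.$$

Choose $s$ with $\ell(s)\le\inf\ell+1$. Then $\delta(s,t)\le2\ell(t)+1$, so $\rho$ is concentrated at $s$, with a constant depending only on $L$. Integrating the last display and using Lemma 2 gives $1\le c\exp\{-(\inf\ell)^2/(8L)\}$. Hence $\ell(s)\le c$. Now (15) follows from the triangle inequality and (12). ∎

**Lemma 6.** *Let $\rho$ be concentrated at $s$, let the $t_i$ be independent with law $\rho$, and define $N$ and $W$ as in Section 3.4. For a Borel function $g$ with values in a separable Hilbert space, put $\bar g=\int g\,d\pi_\rho$ and*

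$$G_g=u^{-1/2}\sum_{i\le N}\sigma_i\,(g(t_i)-\bar g).$$

*(a) For some $R=R(L)$, $P\big(\sum_{i\le N}\delta(s,t_i)^2\ge Ru\big)=O(1/u)$.*

*(b) If $\|g(t)\|\le1+\delta(s,t)^2$, then $E\|G_g\|^2\le c$ and $P(\|G_g\|\ge x)\le2\exp\{-\min(x^2,x\sqrt u)/c\}$.*

*(c) Let $\|g_j(t)\|=O(1+\delta(s,t)^2)$ for $j=1,2$. Let $G_j^*$ be the integrals of $g_j-\bar g_j$ against one white noise with control measure $\sigma\,d\pi_\rho$. For each $\phi\in C_c^\infty(R^2)$,*
$$E\phi(\|G_{g_1}\|^2,\|G_{g_2}\|^2)=E\phi(\|G_1^*\|^2,\|G_2^*\|^2)+o(1).$$

*Proof.* Part (a) follows from (12), the bound $N\le\lceil Lu\rceil$ and Chebyshev's inequality.

The summands of $G_g$ are centered under $\rho$, and by (12) they have a bounded exponential moment. Optional stopping and Lemma 1(e) give (b).

For (c), let $g=(g_1,g_2)$ and $n=\lfloor u/\bar\sigma_\rho\rfloor$. Optional stopping gives $E(W-N\bar\sigma_\rho)^2=O(u)$, so $E|N-n|=O(\sqrt u)$. Replacing $N$ by $n$ therefore changes $G_g$ by a vector with second moment $O(u^{-1/2})$.

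The function $(x_1,x_2)\mapsto\phi(\|x_1\|^2,\|x_2\|^2)$ has bounded derivatives up to order three. Following Lindeberg, replace the $n$ summands one at a time by Gaussian vectors with the same covariance. The total error is $O(nu^{-3/2})=o(1)$. The resulting Gaussian vector has covariance

$$\frac nu\int\sigma^2(g-\bar g)\otimes(g-\bar g)\,d\rho=\frac{n\bar\sigma_\rho}u\int(g-\bar g)\otimes(g-\bar g)\,\sigma\,d\pi_\rho,$$

and $n\bar\sigma_\rho/u\to1$. ∎
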